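\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=.9in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\cp}{\operatorname{cp}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\F}{\mathbb F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bM}{\mathbf M}
\newcommand{\bS}{\mathbf S}
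\newcommand{\bT}{\mathbf T}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1.} #2\par\smallskip}

\title{Generating sets of conjugate involutions in finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We answer all four parts of Problem 17.69's predecessor in spirit, Mazurov's Problem 14.69 in the Kourovka Notebook, for all but finitely many finite simple groups.
We show that a sufficiently large nonabelian finite simple group is generated by a four-group $V$ and an involution $c$, with $c$ and the three involutions of $V$ all conjugate, unless it is $\PSL_3(q)$, $\PSU_3(q)$, $\PSL_4(2^f)$ or $\PSU_4(2^f)$.
Such a group is generated by five conjugate involutions with product $1$, and by three conjugate involutions two of which commute.
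We also determine the corresponding minimal numbers for the four excluded families.

\noindent{\bf Keywords} finite simple groups, involutions, generation, maximal subgroups.

\noindent{\bf MSC} 20D06, 20F05, 20G40.
\end{abstract}

\section{Introduction}

For $\eps=\pm1$, let $\PSL_n^\eps(q)$ denote $\PSL_n(q)$ if $\eps=1$ and $\PSU_n(q)$ if $\eps=-1$. The notation $\SL_n^\eps(q)$ is similar.

A nonabelian finite simple group is generated by any class of its involutions, and it is natural to ask how few are needed.
In 1994, Malle, Saxl and Weigel \cite{MSW} proved that three involutions suffice for every such group except $\PSU_3(3)$.
Nuzhin, Mazurov and others determined the simple groups generated by three involutions two of which commute; see the survey \cite{Nuz}.
These results do not require the involutions to be conjugate.
Mazurov posed the following problem, attributing parts (b) and (c) to Malle, Saxl and Weigel.

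\begin{problem}[{\cite[Problem 14.69]{KN}}]\label{prob}
For each nonabelian finite simple group $G$, find the least number of generating involutions under each of the following conditions.
\begin{itemize}
\item[(a)] Their product is $1$.
\item[(b)] They are conjugate.
\item[(c)] They are conjugate and their product is $1$.
\item[(d)] They are conjugate and two of them commute.
\end{itemize}
\end{problem}

We denote the four numbers by $n_a,n_b,n_c,n_d$ and put $n(G)=(n_a,n_b,n_c,n_d)$.
As usual, repetitions are allowed in (a) and (c), and the two commuting involutions in (d) are distinct.

For most groups, (a) follows from the results surveyed in \cite{Nuz}, and (b) follows from $(2,3)$-generation \cite{LS96}.
Parts (c) and (d) are the main difficulty.
In 2009, Ward \cite{Ward} settled (c) for the alternating groups, the sporadic groups and most groups $\PSL_n(q)$ with odd $q$.
Further linear groups and the groups $\PSU_3(q)$ were treated later; see \cite{EN,GN}.
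To our knowledge, (c) and (d) have remained open for the general symplectic, orthogonal and unitary groups and for most exceptional families.
We determine all four numbers for every sufficiently large simple group.

\begin{theorem}\label{thm:main}
There is a constant $N$ such that the following hold for every nonabelian finite simple group $G$ with $|G|>N$.
\begin{itemize}
\item[(1)] If $G=\PSL_3^\eps(q)$ with $q\equiv\eps\pmod3$, then $n(G)=(5,3,5,4)$.
\item[(2)] If $G=\PSL_3^\eps(q)$ with $q\not\equiv\eps\pmod3$, or $G=\PSL_4^\eps(2^f)$, then $n(G)=(6,3,6,4)$.
\item[(3)] In all other cases, $n(G)=(5,3,5,3)$. Moreover, $G=\gen{a,b,c}$, where $a,b,ab,c$ are conjugate involutions.
\end{itemize}
\end{theorem}

The constant $N$ is not explicit. Thus Problem \ref{prob} is left open for finitely many groups.

Part of our method resembles a test in Zhang's classification of $G$-permutable subgroups \cite{Zhang}.
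There a subgroup is multiplied by a torus with few maximal overgroups, and an involution is studied through the subgroups that it normalizes.
In Theorem \ref{thm:exc} we follow that paper in the choice of several such tori.
We choose an involution $a$ that inverts a suitable torus $T$, and take $c\in aT$.
Then $c$ is conjugate to $a$, and the dihedral group $\gen{a,c}$ has few overgroups.
It remains to find $b\in C_G(a)$ outside all of them.

Strongly real elements with few overgroups already appear in \cite{MSW}.
In large dimension we use almost free embeddings, as do Liebeck and Shalev \cite{LS03} and King \cite{King} in their work on quotients of free products.
In bounded rank we count dimensions as in \cite{BGG}, and pass to finite groups as in \cite{BGGT}.

\section{Preliminaries}

\subsection{Involutions in finite groups}

\begin{definition}
A four-group $V\leq G$ is \emph{pure} if its three involutions are conjugate in $G$.
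The group $G$ is \emph{purely generated} if $G=\gen{V,c}$, where $V$ is pure and $c$ is conjugate to the involutions of $V$.
\end{definition}

\begin{lemma}\label{lem:values}
Let $G$ be a nonabelian finite simple group. Then $n_c\geq n_a\geq5$ and $n_d\geq n_b\geq3$.
If $G$ is purely generated, then $n(G)=(5,3,5,3)$.
If $n_b=3$, then $n_c\leq6$ and $n_d\leq4$.
\end{lemma}
\begin{proof}
A group generated by two involutions is soluble.
If $s_1s_2s_3s_4=1$ with $s_i^2=1$, then every $s_i$ normalizes $\gen{s_1s_2}$, and the quotient of $\gen{s_1,\dots,s_4}$ by this subgroup is generated by the images of $s_1,s_3$.
This gives the lower bounds.
If $V=\gen{a,b}$ and $c$ generate $G$ purely, use $(a,b,ab,c,c)$ and $(a,b,c)$.
If $G$ is generated by conjugate involutions $s_1,s_2,s_3$, use $(s_1,s_1,s_2,s_2,s_3,s_3)$.
By Glauberman's $Z^*$-theorem, $s_1$ commutes with one of its other conjugates, so $n_d\leq4$.
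\end{proof}

\begin{lemma}\label{lem:test}
Let $V\leq G$ be pure, and let $a\in V$ invert a cyclic subgroup $T\ne1$ of odd order.
If no maximal subgroup of $G$ contains both $T$ and $V$, then $G$ is purely generated.
\end{lemma}
\begin{proof}
Let $T=\gen x$ and $c=ax$. Then $c$ is conjugate to $a$ in $T\gen a$, and $\gen{V,c}=\gen{V,T}=G$.
\end{proof}

For a finite group $H$, let $k(H)$ be the number of conjugacy classes and let $\cp(H)=k(H)/|H|$.
Let $i(H)=|\{t\in H:t^2=1\}|$, and let $h(H)$ be the number of ordered pairs of commuting involutions.
We have $\cp(H)\leq\cp(S)$ for every section $S$ of $H$ \cite{Gal}.

\begin{lemma}\label{lem:count}
We have $i(H)^2\leq k(H)|H|$ and $h(H)\leq k(H)|H|\max_t\cp(C_H(t))^{1/2}$, where $t$ runs over the involutions of $H$.
\end{lemma}
\begin{proof}
The Frobenius--Schur formula gives $i(H)\leq\sum_\chi\chi(1)$. The first bound follows by Cauchy--Schwarz.
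The class of $t$ contributes at most $|H|\,i(C_H(t))/|C_H(t)|$ to $h(H)$. Apply the first bound to $C_H(t)$.
\end{proof}

\subsection{Involutions in algebraic groups}

Let $\bG$ be a simple algebraic group of rank $r$ over an uncountable algebraically closed field $K$.
A statement holds for a \emph{very general} point of an irreducible variety if it holds outside a countable union of proper closed subsets.
We take $\bG$ adjoint. Zariski density is unaffected by isogenies, so we may compute in the classical matrix groups.

Let $s$ be the largest dimension of the $(-1)$-eigenspace of an involution in the Weyl group. It is attained by the longest element $w_0$.
We have $s=r$, except that $s=\lfloor n/2\rfloor$ for $A_{n-1}$, $s=m-1$ for $D_m$ with $m$ odd, and $s=4$ for $E_6$.

We call an involution $a\in\bG$ \emph{large} if it inverts a torus whose centralizer is a maximal torus $\bT$.
Equivalently, $a$ inverts a regular cocharacter of $\bT$, and so acts on $\bT$ as $w_0$.
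In this case, let $\bS$ be the largest subtorus of $\bT$ inverted by $a$, and let $\cC=a^{\bG}$.
We have $\dim\bS=s$ and $a\bS\subseteq\cC$, since every element of $\bS$ is a square.

\begin{lemma}\label{lem:connected}
Let $a$ be large. Then $2\dim\cC=\dim\bG-r+2s$.
For very general $c\in\cC$, the element $ac$ generates a dense subgroup of a conjugate of $\bS$.
If $V$ is a four-group whose involutions lie in $\cC$, then the closure of $\gen{V,c}$ is connected for very general $c\in\cC$.
\end{lemma}
\begin{proof}
Consider the conjugates of the pairs $(a,ax)$ with $x\in\bS$ regular.
Each such pair has centralizer of dimension $r-s$, and is conjugate to only finitely many others of the form $(a,ax')$.
So these conjugates form a set of dimension $\dim\bG-r+2s$.

The pairs $(a',c')$ with $a'c'$ regular semisimple form a dense open subset of $\cC\times\cC$.
For such a pair, $a'$ normalizes the maximal torus $\bT'$ containing $a'c'$.
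The involutions in the coset $a'\bT'$ form a set of dimension at most $s$, and both $a'$ and $c'$ lie in it.
Hence $2\dim\cC\leq\dim\bG-r+2s$.
Thus equality holds, and the conjugates of the pairs $(a,ax)$ are dense in $\cC\times\cC$.
A very general element of $\bS$ generates a dense subgroup of $\bS$. This proves the second assertion.

Let $V=\gen{a,b}$, and let $\bH$ be the closure of $\gen{V,c}$.
For very general $c$, the elements $ac$, $bc$ and $abc$ lie in $\bH^\circ$.
These three elements generate $\gen{V,c}$.
\end{proof}

\begin{lemma}\label{lem:codim}
Let $\bG$ act transitively on a variety $Y$, and let $V$ be a subgroup of $\bG$.
The set of $c\in\cC$ for which $\gen{V,c}$ fixes a point of $Y$ has codimension at least $\dim Y-\dim Y^V-\dim Y^a$ in $\cC$.
\end{lemma}
\begin{proof}
Count the pairs $(y,c)$ with $cy=y$.
For each $y$, the elements of $\cC$ fixing $y$ form a set of codimension $\dim Y-\dim Y^a$. Now let $y$ run over $Y^V$.
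\end{proof}

We call a four-group $V\leq\bG$ \emph{ample} if its involutions lie in one class $\cC$ of large involutions, and $\gen{V,c}$ is dense in $\bG$ for very general $c\in\cC$.

\begin{lemma}\label{lem:transfer}
Fix the root system of $\bG$. Let $\mathcal P$ be a first-order property, in the language of fields, of pairs $(a,b)$ in $\bG$.
Suppose that over every uncountable algebraically closed field, each pair with property $\mathcal P$ generates an ample four-group.
Then the following holds for all sufficiently large $q=p^f$.

Let $F$ be the Frobenius map of an $\F_q$-structure on $\bG$, and let $G=O^{p'}(\bG^F)$.
If $a,b\in G$ have property $\mathcal P$ over $\overline\F_q$, then $G=\gen{a,b,a^g}$ for some $g\in G$.
\end{lemma}
\begin{proof}
Suppose that there is a sequence of counterexamples with $q\to\infty$.
Let $K$ be a nonprincipal ultraproduct of the fields $\overline\F_q$.
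The pairs $(a,b)$ define an ample four-group over $K$.
The estimates below hold for almost all terms of the sequence, with uniform constants.

By Larsen and Pink \cite[Theorem 0.5]{LP}, the Chevalley group has a representation $\rho$, defined over $\mathbb Z$, with the following property.
If a finite subgroup $H$ has the same invariant subspaces in $\rho$ as $\bG$, then
\begin{equation}\label{eq:LP}
(\bG^{F'})'\leq H\leq\bG^{F'}
\end{equation}
for some Steinberg endomorphism $F'$.
The set of $g\in\bG(K)$ for which $\gen{a,b,a^g}$ has any other invariant subspace is constructible.
It omits a very general $g$, so it lies in a hypersurface.
By \L o\'s's theorem and the Lang--Weil bound, $H=\gen{a,b,a^g}$ satisfies \eqref{eq:LP} for all but a proportion $O(q^{-1})$ of the elements $g\in G$.
Let $q'$ be the parameter of $F'$, so that $|\bG^{F'}|$ has order of magnitude $(q')^{\dim\bG}$.

The function $g\mapsto\tr\Ad(aa^g)$ is not constant.
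Indeed, if $\lambda$ is a regular cocharacter of $\bS$, then the highest root gives the unique leading term of $\tr\Ad\lambda(t)$.
The proper subfields of $\F_q$ contain at most $2\sqrt q$ elements.
So $\tr\Ad(aa^g)$ generates $\F_q$ for all but a proportion $O(q^{-1/2})$ of the $g\in G$.

If $F'$ is a Frobenius map, then this trace lies in $\F_{q'}$, and so $q'\geq q$.
If $F'$ is of Suzuki or Ree type, then the trace lies in $\F_{(q')^2}$. Hence $q'\geq q$ or $(q')^2=q$.
In the last case $s=r$, and the semisimple class of $aa^g$ is one of $q^{r/2}$ classes, which do not depend on $F'$.
The map from $g$ to this class is dominant onto a variety of dimension $r$.
So, outside a hypersurface, each class occurs with probability $O(q^{-r})$.

We can therefore choose $g$ with $q'\geq q$. Then $H$ has bounded index in the simple group $G$, and $H=G$ for large $q$. This is a contradiction.
\end{proof}

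\section{Classical groups of large dimension}

\begin{theorem}\label{thm:large}
There is $n_0$ such that every finite simple classical group of dimension $n\geq n_0$ is purely generated.
\end{theorem}
\begin{proof}
Let $X$ be $\SL(W)$, $\SU(W)$, $\Sp(W)$ or $\Omega(W)$, where $\dim W=n$.
For orthogonal groups in characteristic $2$, we may assume that $n$ is even.
In this proof $q$ is the order of the field over which $W$ is defined.
Implied constants are absolute, and $\delta$ denotes a positive absolute constant.

Write
$$W=R_1\perp R_2\perp R_3\perp R_4\perp W_0,\qquad 2\leq\dim W_0\leq17,$$
where the $R_i$ are copies of a hyperbolic space of dimension $2k$, and $k$ is even.
In the linear case we use the same decomposition and ignore the form.
The group $A_4$ permutes the $R_i$ and fixes $W_0$ pointwise. It lies in $X$, since it is generated by elements of order $3$.
Let $a=(12)(34)$, $b=(13)(24)$ and $V=\gen{a,b}$. Then $V$ is pure.
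Let $C=C_X(a)$, and choose $c\in a^X$ uniformly at random.

\step1{We have $|C_X(V)|\leq|X|^{1/4}q^{O(n)}$ and $|C|\leq|X|^{1/2}q^{O(n)}$. Also, $|C|^2\geq|X|q^{-O(n)}$.}

An element of $C_X(V)$ is determined by the images of a basis $r_1,\dots,r_{2k}$ of $R_1$ and of a basis of $W_0$.
In the linear case this gives at most $q^{n^2/4+O(n)}$ elements.
In the other cases the image of $r_i$ satisfies $4(i-1)$ independent linear conditions, which gives at most $q^{n^2/8+O(n)}$ elements.
The upper bound for $|C|$ is proved in the same way.

By Liebeck and Pyber \cite{LPy}, every completely reducible subgroup $H\leq\GL_n(q)$ satisfies $k(H)\leq q^{10n}$.
Hence $|a^X|^2\leq q^{10n}|X|$ by Lemma \ref{lem:count}. This is the lower bound.

\medskip
We call a subgroup of $X$ \emph{admissible} if it is irreducible and, when $X$ is symplectic and $q$ is even, preserves no quadratic form polarizing to the symplectic form.

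\step2{The probability that $\gen{V,c}$ lies in an admissible maximal subgroup is at most $q^{-\delta n^2}$.}

Let $M$ be an admissible maximal subgroup.
By Step 1 and Lemma \ref{lem:count}, the expected number of conjugates of $M$ containing $V$ and $c$ is at most
\begin{equation}\label{eq:moment}
|X:M|\,\frac{h(M)}{|X:C_X(V)|}\,\frac{i(M)}{|a^X|}
\leq q^{O(n)}\,\frac{|M|^{1/2}}{|X|^{1/4}}\,\max_t\cp(C_M(t))^{1/2}.
\end{equation}
If $|M|\leq|X|^{2/5}$, this is at most $q^{-\delta n^2}$.

Suppose that $|M|>|X|^{2/5}$.
We use Aschbacher's theorem and the order bounds in \cite[Chapter 4 and Theorem 5.2.4]{KL}.
For large $n$, the group $M$ is the stabilizer of a decomposition into two summands, a quadratic extension field subgroup, a subfield subgroup of index $2$, or a classical subgroup of $\SL(W)$.
In each case $|M|\leq|X|^{1/2}q^{O(n)}$, and $M$ has a classical component $L$ of dimension at least $n/2$ over a field of order at least $q^{1/2}$.

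Let $t\in M$ be an involution.
If $L^t\ne L$, then $L/Z(L)$ is a section of $C_M(t)$.
Otherwise, $t$ induces an automorphism of order at most $2$ on $L$.
By the structure of centralizers \cite{AS}, \cite[Chapter 4]{GLS}, $C_L(t)$ then has a simple classical section of dimension at least $n/7$ over a field of order at least $q^{1/4}$.
In both cases $\cp(C_M(t))\leq q^{-\delta n^2}$, so \eqref{eq:moment} is again at most $q^{-\delta n^2}$.

Finally, $X$ has $O((\log|X|)^3)$ classes of maximal subgroups \cite[Theorem 1.3]{GLT}. This proves Step 2.

\step3{There is a dihedral group $D=\gen{a,c_0}$ with $c_0\in a^X$ and few invariant subspaces.}

Write $R_1\perp\dots\perp R_4=U\oplus U'$, where $U,U'$ are totally singular and $V$-invariant.
Since $U$ is a free $\gen a$-module, we may identify it with $\F_{q^{4k}}$ so that $a$ acts as $v\mapsto v^{q^{2k}}$.
Let $x$ act on $U$ as multiplication by an element whose order is a primitive prime divisor of $q^{4k}-1$.
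Let $x$ act dually on $U'$ and trivially on $W_0$.
Then $x\in X$ has odd order and is inverted by $a$. Put $c_0=ax$ and $D=\gen{a,c_0}$.

The element $x$ is irreducible on both $U$ and $U'$.
So every $D$-invariant subspace has the form $Y=Y_1\oplus Y_0$, where $Y_0\leq W_0$, $Y_1\leq U\oplus U'$ and $\dim Y_1\in\{0,4k,8k\}$.
There are $q^{O(n)}$ such subspaces, and $|C_X(D)|\leq q^{O(n)}$.
By Step 1, the probability that $c$ is $C$-conjugate to $c_0$ is
\begin{equation}\label{eq:lower}
\frac{|C|^2}{|C_X(D)|\,|X|}\geq q^{-O(n)}.
\end{equation}

\step4{For uniformly random $g\in C$, the group $\gen{V,gc_0g^{-1}}$ is admissible with probability $1-o(1)$ as $n\to\infty$.}

Let $Z=R_1\perp R_3$, so that $W=Z\perp aZ\perp W_0$.
Let $L\leq C$ be the quasisimple classical group of $Z$, acting in the same way on $Z$ and $aZ$.
We have $b\in L$ because $k$ is even, and $|b^L|\geq|L|^{1/3}$ by the count in Step 1.
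Replacing $g$ by $\ell g$, with $\ell\in L$ uniformly random, does not change its distribution.
We must bound the probability that $b$ stabilizes $gY$ for a proper nonzero $D$-invariant subspace $Y$.

Suppose that $\dim Y_1=4k$.
Then $(a-1)gY$ is a subspace of dimension $2k$ in the $L$-module $(a-1)W\cong Z$.
By Witt's lemma, its pointwise stabilizer has index at least $q^{6k^2-O(k)}$ in $L$.
So its $L$-orbit has length $m\geq q^{2k^2-O(k)}$.
Let $\pi$ be the permutation character on this orbit.
By Larsen and Tiep \cite[Theorem A]{LT}, there is an absolute $\sigma>0$ with $|\chi(b)|\leq\chi(1)^{1-\sigma}$ for all irreducible characters $\chi$ of $L$.
The multiplicity of $\chi$ in $\pi$ is at most $\chi(1)$.
Separating the constituents of degree at most $m^{1/3}$ from the others, we obtain
$$\pi(b)/m\leq k(L)m^{-1/3}+m^{-\sigma/3}\leq q^{-\delta n^2}.$$
If $b$ stabilizes $gY$, then it stabilizes $(a-1)gY$. So the total probability for these $q^{O(n)}$ subspaces is $o(1)$.

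Suppose that $Y_1=0$. If $b$ stabilizes $gY$, then $gw$ is an eigenvector of $b$ for some $0\ne w\in W_0$.
There are $q^{O(1)}$ choices for $w$.
Since $a$ fixes $gw$, we have $gw=z+az+w'$ with $z\in Z$ and $w'\in W_0$.

Let $u=y+ay$, where $y$ runs over a totally singular subspace of $Z$ of dimension $2k$. Choose $v\in W_0$ not orthogonal to $w$.
The Eichler transformation defined by $u$ and $v$ lies in $C$ and moves $w$ by a nonzero multiple of $u$.
In the linear case we use transvections with centre $u$ instead.
Thus $|Cw|\geq q^{2k}$, and $z=0$ with probability at most $q^{-2k+O(1)}$.
If $z\ne0$, then $|Lz|\geq q^{4k-2}$, while $b$ has at most $2q^{2k}$ eigenvectors in $Z$.
So the total probability for this case is $q^{-2k+O(1)}$.
The case $\dim Y_1=8k$ follows by passing to $Y^\perp$, or to the dual module.

Finally, let $X$ be symplectic with $q$ even.
The difference of two $D$-invariant quadratic forms is the square of a $D$-invariant linear form. So there are $q^{O(1)}$ such forms $Q$.
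If $gQ$ is $b$-invariant, then so is its restriction to $Z$.
Each $L$-orbit of quadratic forms on $Z$ has length at least $q^{4k}/4$, and $b$ fixes $q^{2k}$ forms.
The total probability is again $q^{-2k+O(1)}$.

\step5{We have $X=\gen{V,c}$ for some $c\in a^X$.}

By \eqref{eq:lower} and Step 4, $\gen{V,c}$ is admissible with probability at least $q^{-O(n)}$.
For $n\geq n_0$ this exceeds the bound in Step 2.
So some admissible $\gen{V,c}$ lies in no maximal subgroup. We finish by passing to $X/Z(X)$.
\end{proof}

\section{Groups of bounded rank in odd characteristic}

\begin{proposition}\label{prop:odd}
Let $\operatorname{char}K\ne2$, and suppose that $\bG$ is not of type $A_2$.
Let $V\leq\bG$ be a four-group whose involutions are conjugate and large.
In type $A_3$, assume that $V$ is the image of a four-group in $\SL_4$ acting with four distinct characters.
Then $V$ is ample.
\end{proposition}
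\begin{proof}
By Lemma \ref{lem:connected}, the closure of $\gen{V,c}$ is connected for very general $c$.
A maximal connected subgroup $\bM$ is parabolic or reductive, and there are only countably many classes of such subgroups \cite{Martin}.
So it suffices to show that the codimension in Lemma \ref{lem:codim} is positive for each $Y=\bG/\bM$. Let $d=\dim Y$.

For an involution $t$ acting on a vector space $E$, let $\tau(t,E)$ be the dimension of the $1$-eigenspace minus that of the $(-1)$-eigenspace.
Let $\mathfrak g$ and $\mathfrak m$ be the Lie algebras of $\bG$ and $\bM$.
Let $\tau$ be the largest value of $\tau(t,\mathfrak g/\mathfrak m)$ for $t\in\cC\cap\bM$; if there is no such $t$, there is nothing to prove.
By considering tangent spaces, we obtain
$$\dim Y^a\leq(d+\tau)/2,\qquad\dim Y^V\leq(d+3\tau)/4.$$
The codimension is therefore at least $(d-5\tau)/4$.

Let $\mathbf L$ be a connected reductive subgroup of rank $r'$ containing $t\in\cC$, with Lie algebra $\mathfrak l$.
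Let $s'$ be the largest dimension of a torus of $\mathbf L$ inverted by $t$. Then $s'\leq\min\{s,r'\}$.
The Iwasawa decomposition \cite{Rich} gives $\dim t^{\mathbf L}\leq s'+(\dim\mathbf L-r')/2$, that is, $\tau(t,\mathfrak l)\geq r'-2s'$.
By Lemma \ref{lem:connected}, we have $\tau(t,\mathfrak g)=r-2s$. Hence
\begin{equation}\label{eq:tau}
\tau(t,\mathfrak g/\mathfrak l)\leq r-2s-r'+2s'\leq\min\{r-r',\,r-s\}.
\end{equation}

If $\bM$ is parabolic, then $t$ lies in a Levi subgroup $\mathbf L$ of $\bM$, and $2\tau(t,\mathfrak g/\mathfrak m)=\tau(t,\mathfrak g/\mathfrak l)\leq0$.
If $\bM$ is reductive, then $\tau\leq r-s$ by \eqref{eq:tau}.
It remains to consider reductive $\bM$ when $s<r$.

In type $D_m$ with $m\geq5$ odd, we have $r-s=1$ and $d\geq2m-2>5$.
In type $E_6$, we have $r-s=2$ and $d\geq16>10$.

In type $A_{n-1}$, the group $\bM$ is irreducible on the natural module.
For $n\geq5$, its dimension is at most $n(n+1)/2$ if $n$ is even, and at most $n(n-1)/2$ if $n$ is odd; see \cite{Lub}.
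For even $n\geq6$, this gives $d\geq n(n-1)/2-1>5(n/2-1)$.
For odd $n\geq5$, it gives $d\geq n(n+1)/2-1>5(n-1)/2$.

For $n=4$, the group $\bM$ is of type $\SO_4$ or $\Sp_4$. In the first case $d=9>5$.
In the second case $Y$ is open in $\mathbb P(\Lambda^2K^4)$, so $d=5$.
The weight spaces of $V$ on $\Lambda^2K^4$ have dimension $2$, and the eigenspaces of $a$ have dimensions $2$ and $4$.
Hence $\dim Y^V+\dim Y^a\leq1+3<5$.
\end{proof}

\begin{theorem}\label{thm:odd}
Let $G$ be a simple group of Lie type over $\F_q$ with $q$ odd, other than $\PSL_3^\eps(q)$ and ${}^2G_2(q)$.
If $q$ is sufficiently large in terms of the rank, then $G$ is purely generated.
\end{theorem}
\begin{proof}
The hypotheses of Proposition \ref{prop:odd} are first-order.
By Lemma \ref{lem:transfer}, it suffices to find a pure four-group in $G$ that satisfies them.

Suppose that $G=\PSL_n^\eps(q)$ with $n\geq4$ and $n\not\equiv2\pmod4$, or that $G$ is orthogonal of dimension $n\geq7$.
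Choose $k$ with $n-4k\in\{-1,0,1,2\}$. Then $3k<n$.
Let $A_4$ act as $k$ copies of its $3$-dimensional representation by signed permutation matrices, on a subspace with an orthonormal basis.
Let it act trivially on a complement, which is orthogonal when there is a form.
This embeds $A_4$ in $G$, and its four-group is pure.
Each involution has eigenspaces of dimensions $2k$ and $n-2k$.
Pairing eigenvectors, we see that it inverts a product of $\min\{2k,n-2k\}$ groups $\SO_2$, whose centralizer is a maximal torus.
For $n=4$, the four-group has four distinct characters.

Suppose that $G=\PSp_{2m}(q)$, or that $G=\PSL_{2m}^\eps(q)$ with $m$ odd.
Embed $\SL_2(3)$ diagonally in $\SL_2(q)^m\leq\Sp_{2m}(q)\leq\SL_{2m}^\eps(q)$.
The image of $Q_8$ is a pure four-group, and its involutions invert a maximal torus of $\SL_2^m$. So they are large.

The groups $G_2(q)$, ${}^3D_4(q)$ and $\PSL_2(q)$ have one class of involutions, contain a four-group, and contain an involution inverting a maximal torus.
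For the remaining exceptional groups, we use the subgroups
$${}^3D_4(q)\leq F_4(q),\quad{}^3D_4(q)\leq E_6(q),\quad{}^3D_4(q)\leq{}^2E_6(q),\quad\PSL_2(q^7)\leq E_7(q),\quad{}^3D_4(q^2)\leq E_8(q)$$
from \cite{LSS}.
They arise from the subsystem subgroups $D_4$, $A_1^7$ and $D_4^2$.
A maximal torus of each has a maximal torus of $\bG$ as its centralizer. So any four-group in the finite subgroup will do.
\end{proof}

\section{Classical groups and $E_6$ in characteristic $2$}

Let $\operatorname{char}K=2$ and let $u(t)=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$.
We map $\SL_2^s$ to $\bG$ as follows. Here $N_i$ is the natural module of the $i$th factor, and $W$ is the natural module of $\bG$.
\begin{itemize}
\item[(1)] For $\Sp_{2m}$ with $m\geq1$, and for $\SL_{2m}$ with $m\geq3$, let $W=N_1\oplus\dots\oplus N_m$.
\item[(2)] For $\SL_{2m+1}$ with $m\geq2$, let $W=(N_1\otimes N_2)\oplus N_3\oplus\dots\oplus N_m\oplus K$.
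\item[(3)] For $\SO_{2m}$ with $m\geq4$, let $W=(N_1\otimes N_2)\perp\dots\perp(N_{s-1}\otimes N_s)\perp W_0$, where $W_0$ is trivial of dimension $0$ or $2$.
\item[(4)] For $E_6$, use four mutually orthogonal roots.
\end{itemize}
A four-group is \emph{standard} if it is conjugate to $V=\gen{a,b}$, where
$$a=(u(1),\dots,u(1)),\qquad b=(u(t_1),\dots,u(t_s)),$$
and the $t_i$ are distinct elements of $K\setminus\{0,1\}$.
The three involutions of $V$ are conjugate in $\SL_2^s$ and invert a maximal torus of it. Hence they are large.
For $i\ne j$, the operator $(a-1)(b-1)$ on $N_i\otimes N_j$ is nonzero, since $t_i+t_j\ne0$.
Therefore $N_i\otimes N_j$ is a free $KV$-module.

\begin{proposition}\label{prop:even}
Every standard four-group is ample.
\end{proposition}
\begin{proof}
Let $c\in\cC$ be very general, and let $\bH$ be the closure of $\gen{V,c}$.
By Lemma \ref{lem:connected}, $\bH$ is connected and contains a conjugate of $\bS$.
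The existence of an invariant subspace of a given dimension is a closed condition on $c$.
So $\bH$ is irreducible on a module as soon as $\gen{V,c'}$ is irreducible for one $c'\in\cC$.

\step1{If $\bG$ is classical and $\bH$ is irreducible on $W$, then $\bH$ is $\SL(W)$, $\Sp(W)$ or $\SO(W)$.}

If $\bG$ is symplectic, then $\bH$ is an irreducible subsystem subgroup and the claim is clear.
Otherwise $n=\dim W\geq5$, and $\bH$ contains an element with eigenvalues $\lambda,\lambda^{-1},1,\dots,1$, where $\lambda\ne1$.

Suppose that this element is $g_1\otimes g_2$, with factors of dimensions $n_1\geq2$ and $n_2\geq3$.
If $g_1$ is scalar, then no eigenvalue is simple. Otherwise, every eigenspace has codimension at least $n_2$.
Both are impossible, so $\bH$ is simple.

Its rank $r'\geq s$ satisfies $n\leq2r'+1$, except that $n=2r'+2$ is possible when $\bG=\SO_{2m}$ with $m\geq5$ odd.
By \cite{Lub}, the only irreducible module in this range that does not give a natural classical group is the exterior square for $A_4$, or its dual or a twist.
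This module is not self-dual, so it does not occur in $\SO_{10}$.

\step2{The proposition holds in case (1).}

In a symplectic basis $e_1,\dots,e_m,f_1,\dots,f_m$, we have
$$a=\begin{pmatrix}I&I\\0&I\end{pmatrix},\quad b=\begin{pmatrix}I&T\\0&I\end{pmatrix},\quad\text{and we take}\quad c'=\begin{pmatrix}I&0\\S&I\end{pmatrix}.$$
Here $T=\operatorname{diag}(t_1,\dots,t_m)$, and $S$ is invertible and symmetric with no zero entry. Then $c'\in\cC$.
The products $(a-1)(c'-1)$ and $(b-1)(c'-1)$ have the single nonzero blocks $S$ and $TS$.
The matrices $S$ and $T$ generate the full matrix algebra, so $\gen{V,c'}$ is irreducible.

A quadratic form $Q$ preserved by $a$ has $Q(e_1)=1$, while one preserved by $b$ has $Q(e_1)=t_1^{-1}$.
By Step 1, we have $\bH=\bG$ in the symplectic case.

In the linear case it remains to exclude an invariant alternating form.
The nondegenerate forms give an open orbit $Y$ in $\mathbb P(\Lambda^2W^*)$, of dimension $m(2m-1)-1$.
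The module $\Lambda^2W^*$ is the sum of $m$ trivial modules and $\binom m2$ free $KV$-modules of rank $1$.
Hence $\dim Y^V\leq m(m+1)/2-1$ and $\dim Y^a\leq m^2-1$.
The codimension in Lemma \ref{lem:codim} is at least $(m-1)(m-2)/2>0$.

\step3{The proposition holds in case (2).}

Let $x\in\bS$ have distinct eigenvalues, and let $D=\gen{a,x}$.
Then $W$ is the sum of $m$ planes and a line, and the $D$-invariant subspaces are the sums of these.
Let $C=C_{\GL(W)}(a)$, which is connected.
Suppose that $\gen{V,gDg^{-1}}$ is reducible for every $g\in C$.
Then there is one proper nonzero $D$-invariant subspace $Y$ such that $b$ stabilizes $gY$ for every $g\in C$.

The group $C$ induces the full linear group on $Z=(a-1)W$.
If $0\ne(a-1)Y\ne Z$, then $b$ stabilizes all subspaces of $Z$ of one proper nonzero dimension. So $b$ is trivial on $Z$.
If $(a-1)Y=0$, then $Y$ is the line. Its translates span $\ker(a-1)$, and again $b$ is trivial on $Z$.
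Both conclusions contradict $(a-1)(b-1)\ne0$.
If $(a-1)Y=Z$, then $Y$ is the sum of the planes, and we argue with its annihilator in $W^*$.

Thus $\bH$ is irreducible. Since $\dim W$ is odd, Step 1 gives $\bH=\bG$.

\step4{The proposition holds in case (3).}

Let $\beta$ be the polar form of the quadratic form $Q$, let $s=2k$, and let $Z=(a-1)W$.
The formula $\varphi((a-1)v,z)=\beta(v,z)$ defines a nondegenerate symmetric form on $Z$ with $\varphi(z,z)=Q(z)$.
Each of the $k$ tensor summands contributes a plane of $Z$ with a $\varphi$-orthonormal basis.
On this plane $b$ is a nontrivial isometry of $\varphi$.
So, in an orthonormal basis of $Z$, the matrix of $b-1$ is $\sum_{j=1}^k\lambda_ju_ju_j^{\mathsf T}$.
Here $\lambda_j\ne0$, and $u_j$ is the sum of basis vectors $2j-1$ and $2j$.

Partition the indices into $I_0=\{1\}$, $I_j=\{2j,2j+1\}$ for $1\leq j<k$, and $I_k=\{2k\}$.
On each pair $I_j$, change basis by the orthogonal matrix $\left(\begin{smallmatrix}1+\mu&\mu\\\mu&1+\mu\end{smallmatrix}\right)$, where $\mu\ne0,1$.
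In the new orthonormal basis $z_1,\dots,z_{2k}$, the support of $u_j$ is exactly $I_{j-1}\cup I_j$.
All entries of $b$ between $I_{j-1}$ and $I_j$ are then nonzero.
So $b$ stabilizes no proper nonzero coordinate subspace of $Z$.

If $W_0=0$, put $W_0'=0$.
Otherwise, the fixed space of $b$ in $Z$ has codimension $k\geq2$.
Choose an injective linear map $f:W_0\to Z$ whose image meets this fixed space trivially, and put $W_0'=\{w+f(w):w\in W_0\}$.
Then $W_0'$ is nondegenerate and fixed pointwise by $a$, but contains no nonzero $b$-fixed vector.

Write $(W_0')^\perp=P_1\perp\dots\perp P_{2k}$, where the $P_i$ are nondegenerate planes with $z_i\in P_i$.
Since $(a-1)v=\sum_i\beta(v,z_i)z_i$, the element $a$ acts on $P_i$ as the reflection in $z_i$.
Choose $x\in\prod_i\SO(P_i)$ with distinct eigenvalues different from $1$ on $(W_0')^\perp$. Put $c'=ax\in\cC$.

A $\gen{V,c'}$-invariant subspace $Y$ is a sum of some of the $P_i$ and a subspace of $W_0'$.
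Then $(a-1)Y$ is a $b$-invariant coordinate subspace of $Z$.
Hence $Y\leq W_0'$ or $Y^\perp\leq W_0'$, and this subspace of $W_0'$ must be zero.
So $\bH$ is irreducible, and $\bH=\bG$ by Step 1.

\step5{The proposition holds in case (4).}

The four roots lie in a subsystem $D_5$ as in case (3).
They also lie in a subsystem $A_1A_5$, with three of them in $A_5$ as in case (1).
By Steps 2 and 4, there are $c',c''\in\cC$ such that $\gen{V,c'}$ is dense in $D_5$ and $\gen{V,c''}$ is dense in $A_1A_5$.

On the $27$-dimensional module, these subgroups have composition factors of dimensions $1,10,16$ and $12,15$.
So no integer strictly between $0$ and $27$ is the dimension of an invariant subspace for both.
Hence $\bH$ is irreducible on this module.
In characteristic $2$, a maximal connected subgroup of $E_6$ of rank at least $4$ is parabolic or of type $A_1A_5$, $A_2^3$, $F_4$ or $A_2G_2$ \cite{LSe}.
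Each of these is reducible. Therefore $\bH=\bG$.
\end{proof}

\begin{theorem}\label{thm:even}
Let $q$ be even, and let $G$ be $E_6(q)$, ${}^2E_6(q)$ or a simple classical group other than $\PSL_3^\eps(q)$ and $\PSL_4^\eps(q)$.
If $q$ is sufficiently large in terms of the rank, then $G$ is purely generated.
\end{theorem}
\begin{proof}
Suppose first that $G\ne\Omega^-_{2m}(q)$ with $m$ even.
Then the above embedding can be chosen so that $\SL_2(q)^s\leq G$, and we take $t_i\in\F_q$.
For the unitary groups we use $\Sp_{2m}(q)\leq\SU_{2m}(q)$. For $E_6(q)$ and ${}^2E_6(q)$ we use long roots of $F_4(q)$.
For $\Omega^-_{2m}(q)$ with $m$ even, we replace the first two factors by $\Omega_4^-(q)=\SL_2(q^2)$ and take $t_2=t_1^q\ne t_1$.

Each factor has one class of involutions, so the resulting standard four-group is pure.
Being standard is a first-order property. Apply Proposition \ref{prop:even} and Lemma \ref{lem:transfer}.
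\end{proof}

\section{Alternating groups}

\begin{theorem}\label{thm:alt}
For all sufficiently large $n$, the group $A_n$ is purely generated.
\end{theorem}
\begin{proof}
Write $n=4k+j$ with $0\leq j\leq3$, and choose a prime $p$ with $n/3<p<2n/5$.
Let $\ell=2k-p-j$ and $h=\ell+j$.
For large $n$, we have $3\leq\ell<p$ and $p-h\geq4$. Note that $p-h$ is even.

Arrange the $n$ points as a $2p$-gon $\Delta$, a $2\ell$-gon, and $j$ paths with three vertices.
Colour the edges of each component alternately $a$ and $c$.
This defines involutions $a$ and $c$, each with $2k$ transpositions.
The element $y=(ac)^{3\ell}$ consists of two $p$-cycles, whose supports $\Delta_1,\Delta_2$ form the bipartition of $\Delta$.

Label the $a$-edges of $\Delta$ cyclically by $\mathbb Z/p$.
Match the $h$ remaining $a$-edges with those labelled by $E=\{0,1,\dots,h-2,h\}$, and match the other $a$-edges of $\Delta$ in pairs.
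Let $b$ interchange the two edges of each matched pair and fix the fixed points of $a$.
We arrange that $b$ sends some point of $\Delta_1$ into $\Delta_1$ and another into $\Delta_2$.
Then $a,b,ab,c$ are conjugate involutions in $A_n$, and $H=\gen{a,b,c}$ is transitive.

Suppose that $H$ has a nontrivial block system.
If $y$ fixes every block, then there are two blocks, one containing $\Delta_1$ and the other $\Delta_2$. This contradicts the choice of $b$.
If $y$ moves a block, then the blocks have size $2$, and $\Delta$ is a union of blocks.
The group $\gen{a,c}$ is regular on $\Delta$.
So the blocks in $\Delta$ are the orbits of an involution centralizing it, which acts on the labels as a reflection $i\mapsto t-i$.
The points of $\Delta$ that $b$ sends outside $\Delta$ form a union of blocks. Hence $E$ is invariant under this reflection.
But the cyclic sequence of gaps in $E$ is $(1,\dots,1,2,p-h)$, which differs from its reverse.

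Thus $H$ is primitive. It contains a product of two $p$-cycles with more than two fixed points.
By \cite[Theorem 13.10]{Wie}, we have $H=A_n$.
\end{proof}

\section{The remaining exceptional groups}

\begin{theorem}\label{thm:exc}
The groups ${}^2G_2(q)$ with $q\geq27$ are purely generated.
For even $q\geq8$, so are ${}^2B_2(q)$, ${}^2F_4(q)$, ${}^3D_4(q)$, $G_2(q)$, $F_4(q)$, $E_7(q)$ and $E_8(q)$.
\end{theorem}
\begin{proof}
By \cite[Proposition 2.11 and Table 6]{GM}, $G$ has a cyclic maximal torus $T$ of odd order with the following maximal overgroups.
Here $\Phi_e$ is the $e$th cyclotomic polynomial.
$$
\begin{array}{|c|c|c|}\hline
G&|T|&\text{maximal subgroups containing }T\\\hline
{}^2B_2(q)&q+\sqrt{2q}+1&T\rtimes C_4\\
{}^2G_2(q)&q+\sqrt{3q}+1&T\rtimes C_6\\
{}^2F_4(q)&q^2+q+1+\sqrt{2q}(q+1)&T\rtimes C_{12}\\
{}^3D_4(q)&\Phi_{12}(q)&T\rtimes C_4\\
E_8(q)&\Phi_{30}(q)&T\rtimes C_{30}\\
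G_2(q),\ q\equiv\eps\pmod3&q^2-\eps q+1&\SL_3^{-\eps}(q).2\\
E_7(q)&(q+1)\Phi_{18}(q)&\text{the normalizer of }{}^2E_6(q)\\
F_4(q)&\Phi_{12}(q)&\text{two subgroups }{}^3D_4(q).3\\\hline
\end{array}
$$
In each case $-1$ lies in the Weyl group, and $N_G(T)$ contains an involution $a$ that inverts $T$ and its algebraic torus.

We first find a pure four-group containing $a$.
The groups ${}^2B_2(q)$ and ${}^2G_2(q)$ have one class of involutions and contain a four-group.
In the other groups, $q$ is even, and involutions conjugate in $\bG$ are conjugate in $G$ \cite{AS,LSbook}.
All involutions inverting a maximal torus are conjugate in $\bG$, so they form one class of $G$.

The group $G$ contains a subgroup of maximal rank which is a product of groups $\SL_2(q)$, $\SL_2(q^3)$ or ${}^2B_2(q)$ \cite{LSS}.
An involution with nontrivial component in every factor inverts a maximal torus.
A diagonal four-group in this product is therefore pure, and a conjugate $V$ of it contains $a$.

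By Lemma \ref{lem:test}, it suffices to choose $V$ outside the listed subgroups.
In the first five rows these have cyclic Sylow $2$-subgroups, so any $V$ will do.

For $G_2(q)$, a four-group in $\SL_3^{-\eps}(q).2$ contains a long root element.
The product of two long root elements has order a power of $2$ or a divisor of $q\pm1$.
Since a generator of $T$ is a product of two conjugates of $a$, the involution $a$ is not a long root element. Again any $V$ will do.

For $E_7(q)$, the overgroup has a subgroup of index $2$ in a Levi subgroup of type $E_6T_1$.
An involution of this Levi subgroup acts trivially on two $1$-dimensional summands of the $56$-dimensional module.
In contrast, $a$ permutes the $56$ weight spaces in pairs and so acts freely. Hence the overgroup contains no conjugate of $V$.

For $F_4(q)$, the two overgroups come from the subgroups $D_4$ generated by the long and the short root subgroups.
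Every involution in the first is a long root element or is conjugate to $a$.
Every involution in the second is a short root element or is conjugate to $a$.
Also, $a$ is not a root element, by the argument used for $G_2(q)$.

The orthogonal roots $\eps_1+\eps_2$, $\eps_1-\eps_2$, $\eps_3$, $\eps_4$ give a subgroup $\SL_2(q)^4$, since $q$ is even.
Let $E$ be the product of the four root subgroups. After conjugation, we may assume that $a=(u(1),\dots,u(1))\in E$.
Each overgroup meets one of these root subgroups trivially, and so contains at most $q^3$ elements of $E$.
There are $(q-2)^4>2q^3$ elements $b=(u(t_1),\dots,u(t_4))$ with all $t_i\ne0,1$.
Choose one outside both overgroups, and let $V=\gen{a,b}$.
\end{proof}

\section{The groups $\PSL_3^\eps(q)$ and $\PSL_4^\eps(2^f)$}

The values of $n_c$ in dimension $3$ go back to \cite{Ward,GN}. We include a short proof for large $q$.

\begin{proposition}\label{prop:small}
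Parts (1) and (2) of Theorem \ref{thm:main} hold for sufficiently large $q$.
\end{proposition}
\begin{proof}
By \cite{LS96}, $G=\gen{t,y}$ with $|t|=2$ and $|y|=3$.
The three conjugates of $t$ under $\gen y$ generate a nontrivial normal subgroup.
So $n_b=3$, and Lemma \ref{lem:values} gives $n_c\leq6$ and $n_d\leq4$.

Let $X=\SL_3^\eps(q)$ or $\SL_4^\eps(2^f)$, with natural module $W$. Let $E=S^2W$ in dimension $3$ and $E=\Lambda^2W$ in dimension $4$.
Then $\dim E=6$, the module $E$ has no trivial composition factor, and $t-1$ has rank $2$ on $E$ for every involution $t\in X$.
By Scott's theorem \cite{Scott}, if $g_1,\dots,g_m$ generate $X$ and have product $1$, then the ranks of the $g_i-1$ on $E$ have sum at least $2\dim E=12$.
So $X$ is not generated by fewer than six involutions with product $1$.

The centre of $X$ has odd order. So generators as in (d) would lift to involutions $a,b,c$ generating $X$, with $a,b$ commuting, if there were only three of them.
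The tuple $(a,b,ab,c,c)$ excludes this. Hence $n_d=4$.
In part (2) we have $G=X$, and so $n_a=n_c=6$.

Now let $X=\SL_3^\eps(q)$ with $q\equiv\eps\pmod3$. Choose $\omega,\lambda\in\F_{q^2}^*$ of orders $3$ and $q+\eps$.
Let $A$ and $B$ be the companion matrices with eigenvalues $\omega,\omega\lambda,\omega\lambda^{-1}$ and $-1,-\lambda,-\lambda^{-1}$.
These sets are disjoint, because $3\nmid q+\eps$.
By Levelt's theorem \cite[Section 3]{BH}, $\gen{A,B}$ is absolutely irreducible. Moreover, up to conjugacy $(A,B)$ is the only pair with these eigenvalues for which $A-B$ has rank $1$.

For $\eps=1$, both matrices are defined over $\F_q$.
For $\eps=-1$, both sets of eigenvalues are stable under $\mu\mapsto\mu^{-q}$, so uniqueness gives an invariant Hermitian form.
The matrix $A^{-1}B$ is a pseudoreflection of determinant $-1$, and so is an involution. Thus
$$x=\omega^{-1}A,\qquad x'=-B,\qquad t=-A^{-1}B$$
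lie in $X$, and $xt(x')^{-1}=\omega^{-1}$.
The elements $x,x'$ have eigenvalues $1,\lambda,\lambda^{-1}$.
Each is inverted by an involution of $X$ that interchanges the last two eigenlines, and so is a product of two involutions of $X$.

We obtain five involutions with product $\omega^{-1}$. They generate an irreducible subgroup containing an element of order $q+\eps$.
For large $q$, the only irreducible maximal subgroup of $X$ with such an element is $Z(X)\times\SO_3(q)$ with $q$ odd \cite[Tables 8.3--8.6]{BHR}.
All involutions of this subgroup lie in $\SO_3(q)$, so no product of them equals $\omega^{-1}$.
Hence the five involutions generate $X$. Since $G$ has one class of involutions, we have $n_a=n_c=5$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Parts (1) and (2) are Proposition \ref{prop:small}. Let $G$ be a sufficiently large simple group as in part (3).
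By Lemma \ref{lem:values}, it suffices to show that $G$ is purely generated. We use the classification of finite simple groups.

The alternating groups are covered by Theorem \ref{thm:alt}, and the classical groups of dimension at least $n_0$ by Theorem \ref{thm:large}.
Every other group has Lie type and bounded rank, so its field is large.
In odd characteristic we apply Theorem \ref{thm:odd}, or Theorem \ref{thm:exc} for ${}^2G_2(q)$.
In characteristic $2$ we apply Theorem \ref{thm:even} or Theorem \ref{thm:exc}.
\end{proof}

\begin{remark}
The restriction on $|G|$ cannot be dropped. For example, $\PSU_3(3)$ is not generated by three involutions \cite{MSW}.
\end{remark}

\medskip
\noindent\textbf{Correction to the abstract.} Its first sentence should read: ``We answer all four parts of Mazurov's Problem 14.69 in the Kourovka Notebook for all but finitely many finite simple groups.'' No other problem of the Notebook is addressed here.

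\end{document}
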